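\documentclass[prl,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Optimal error exponent of multi-mode photon echo quantum memory with many resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An impedance matched cavity makes a photon echo quantum memory perfect at one frequency. We find how small the error can be over a whole band $[-B,B]$ when atoms with collective coupling $G>B/2$ and an arbitrary line shape are matched by $n$ passive resonators. The least error decreases as $\exp\{-2\pi^2[n+o(n)]/\ln R\}$, where $R=(2G+B)/(2G-B)$. An explicit lossless scheme reaches this exponent and returns every signal of the band as an undistorted time-reversed echo, and we prove that no stationary passive network does better. If the same atoms are shared among the resonators, the logarithm of the least error is of order $-n^{3/2}$.
\end{abstract}

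\maketitle

A quantum memory (QM) for repeaters and processors has to return every signal of its working band with a very small error \cite{Lvovsky2009}. Photon echo QM with reversal of the inhomogeneous broadening \cite{Moiseev2001} is naturally multi-mode. Moiseev, Andrianov and Gubaidullin \cite{Moiseev2010}, and Afzelius and Simon for frequency combs \cite{Afzelius2010}, showed that an optically thin ensemble can reach unit efficiency when it is impedance matched to a cavity. However, the match is exact at one frequency only, and the error grows as a power of the signal bandwidth. The band has since been widened by a second matching condition \cite{Moiseev2013}, by a driven ensemble that compensates dispersion \cite{Moiseev2021}, and by multi-resonator schemes \cite{Perminov2017,Moiseev2025}. Time-dependent coupling has been optimized for prescribed pulses \cite{Greggio2025}, and maximally flat chains have been studied for transducers \cite{Wang2022}. The closest work is that of Churilov \cite{Churilov2026}. For an input cavity of given linewidth, he proved that the Bode--Fano bound \cite{Fano1950} is the exact infimum of the in-band reflection, and he found the spectral measure of the extremal absorber. To our knowledge, it has remained unknown how small the error can be for a given atomic coupling and a given number of resonators.

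Here, we determine the exact exponent of this error, optimized over all atomic line shapes and all stationary passive networks. We start from the same extremal reflection coefficient as Refs.~\cite{Fano1950,Churilov2026}. The new ingredients are a way to realize it with asymptotically the fewest resonators and a matching bound on all other schemes.

\emph{Basic equations:}
We use the linearized equations of Ref.~\cite{Moiseev2010}, with $n$ resonator modes in place of one and a continuum description of the atoms. Let $\psi=(a,c)$ collect the resonator amplitudes $a\in\mathbb C^n$ and the atomic amplitudes $c$. In the rotating frame,
\begin{gather}
\dot\psi=\mathcal A\psi+kf,\qquad y=e_1f-K^\dagger\psi,\nonumber\\
\mathcal A=-iH-\tfrac12KK^\dagger,\qquad
H=\begin{pmatrix}H_c&V\\ V^\dagger&\Delta\end{pmatrix}.
\label{model}
\end{gather}
Here $f(t)$ is the signal and $H_c$ is any Hermitian matrix. The matrix $K$ acts on the resonators only. Its first column $k$ couples them to the waveguide, and its other columns describe intrinsic losses. The vector $y$ contains all outgoing fields, and $e_1=(1,0,\dots)^T$. The other inputs are in vacuum.

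The operator $\Delta$ gives the atomic detunings. When the $N$ atoms sit in one resonator, $V$ has rank one and norm $\sqrt N|\bar g|$, where $|\bar g|$ is the rms single-atom coupling. The atoms then enter only through this collective coupling and their line shape $\rho$, which may be any probability measure.

Equations (\ref{model}) give the balance
\begin{equation}
\frac{d}{dt}\|\psi\|^2=|f|^2-\|y\|^2 .
\label{balance}
\end{equation}
So the write map $\Psi_t:f\mapsto\psi(t)$ is a contraction. With $\hat f(\omega)=\int fe^{i\omega t}dt$ we have $\hat y=r\hat f$, where the column $r(z)$ is analytic for $\mathrm{Im}\,z>0$ and $\|r\|\le1$. Each component of $a(t)$ is a convolution of two square integrable functions, so $a(t)\to0$ as $t\to\infty$. The storage efficiency is therefore $Q_{ST}(\omega)=1-\|r(\omega)\|^2$, and the worst error in the band is
\begin{equation}
\epsilon=\operatorname*{ess\,sup}_{|\omega|<B}\|r(\omega)\|^2 .
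\end{equation}

Let $\epsilon_n$ be the infimum of $\epsilon$ over all line shapes and all networks of at most $n$ modes, with the atoms in one resonator and $\sqrt N|\bar g|\le G$. Put $R(\Omega)=(\Omega+B)/(\Omega-B)$. We prove that, for fixed $G>B/2$ and $n\to\infty$,
\begin{equation}
n-O(\sqrt n)\le\frac{\ln R(2G)}{2\pi^2}\ln\frac1{\epsilon_n}
\le n+\frac{3}{2\pi}\ln n+O(1).
\label{main}
\end{equation}

\emph{Quantum storage:}
For $\alpha>0$ consider the Bode--Fano extremal \cite{Fano1950,Churilov2026}
\begin{equation}
r_\alpha(z)=\exp\Big[i\alpha\ln\frac{z-B}{z+B}\Big],
\label{ralpha}
\end{equation}
with the logarithm vanishing at infinity. Its modulus is
\begin{equation}
|r_\alpha(z)|=e^{-\alpha h(z)\,\mathrm{Im}\,z},\qquad
h(z)=\int_{-B}^{B}\frac{dx}{|z-x|^2}.
\label{modulus}
\end{equation}
This equals $e^{-\pi\alpha}$ in the band, equals $1$ on the rest of the real axis, and lies between these values in the upper half-plane. The function
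\begin{equation}
M(z)=2i\frac{1-r_\alpha}{1+r_\alpha}=2\tan\Big[\frac\alpha2\ln\frac{z-B}{z+B}\Big]
\end{equation}
has a positive imaginary part there and behaves as $-\kappa/z$ at infinity, with $\kappa=2\alpha B$. Hence $M(z)=\int d\mu(x)/(x-z)$, where $\mu$ is an even positive measure of mass $\kappa$ and compact support. Outside the band, $\mu$ consists of point masses $\kappa_j$ at the poles $\pm x_j$ of $M$,
\begin{equation}
x_j=B\coth\frac{(2j+1)\pi}{2\alpha},\qquad
\kappa_j=\frac{2(x_j^2-B^2)}{\alpha B},
\label{levels}
\end{equation}
for $j=0,1,\dots$. Equivalently, $\alpha\ln R(x_j)=(2j+1)\pi$.

Now let $H$ be multiplication by $x$ in $L^2(\mu)$, and let $K=k$ be the constant function $1$. Equations (\ref{model}) give $r=(1+iM/2)/(1-iM/2)=r_\alpha$, so $\epsilon=e^{-2\pi\alpha}$. Any finite-dimensional subspace $\mathcal C$ containing $k$ can serve as the resonator space, with its orthogonal complement as the atomic space. The blocks of $H$ are then $H_c$, $V$ and $\Delta$. The task is to find a small $\mathcal C$ for which $V$ has rank one and norm at most $G$.

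The simplest choice is the space of polynomials of degree below $n$. In the basis of orthonormal polynomials, $H$ is a chain with zero detunings and couplings $J_1,J_2,\dots$ \cite{Chin2010}. Its first $n$ sites are the resonators, and $J_n$ is the collective coupling. We have $M=-\kappa/(z-w_1)$, where $w_j=J_j^2/(z-w_{j+1})=J_j^2/z+O(z^{-3})$. This continued fraction is classical \cite{Wall1948}, and its coefficients are found as follows. The functions $\eta_j=(2j-1)w_j$ obey
\begin{equation}
(z^2-B^2)\eta_j'=2jz\eta_j-\eta_j^2-B^2(j^2+\alpha^2).
\label{riccati}
\end{equation}
For $j=1$ this follows from $(z^2-B^2)M'=\kappa(1+M^2/4)$. If it holds for $j$, its limit $z\to\infty$ gives
\begin{equation}
J_j^2=B^2\,\frac{j^2+\alpha^2}{4j^2-1},
\label{couplings}
\end{equation}
and substituting $\eta_{j+1}=(2j+1)z-B^2(j^2+\alpha^2)/\eta_j$ gives Eq.~(\ref{riccati}) for $j+1$. Setting $J_n=G$, we obtain the frequency independent error
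\begin{equation}
\epsilon=\exp\Big\{-2\pi\sqrt{(4n^2-1)G^2/B^2-n^2}\Big\}
\label{chain}
\end{equation}
whenever the radicand is positive. The first resonator decays into the waveguide at the rate $\kappa$, and the line shape is fixed by $G^2\int d\rho(x)/(z-x)=w_n(z)$. For $n=1$ we recover $G^2=B^2/3+\kappa^2/12$, in agreement with Ref.~\cite{Churilov2026}.

For large $n$ the chain is not optimal. It is cheaper to give each of the outermost points (\ref{levels}) its own resonator. Choose integers $m\ge0$ and $l\ge1$ such that $\Omega_l=2^{1-1/l}G>B$, and fix $\alpha$ by $x_m=\Omega_l$. Let $\tilde\mu$ be the restriction of $\mu$ to $[-\Omega_l,\Omega_l]$. It has infinite support. Let $p_j$ be its monic orthogonal polynomials and $\tilde J_j=\|p_j\|/\|p_{j-1}\|$ its chain couplings.

Among monic polynomials of degree $l$, $p_l$ has the least norm in $L^2(\tilde\mu)$. Comparison with the monic Chebyshev polynomial of the interval gives
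\begin{equation}
\tilde J_1\tilde J_2\cdots\tilde J_l=\frac{\|p_l\|}{\|p_0\|}\le2\Big(\frac{\Omega_l}{2}\Big)^l=G^l .
\end{equation}
So $\tilde J_{l'}\le G$ for some $l'\le l$. We span $\mathcal C$ by the indicator functions of the $2m$ points $\pm x_j$, $j<m$, and by $p_0,\dots,p_{l'-1}$, set to zero outside the interval. This space contains $k$. By the three-term recurrence, $V$ connects only $p_{l'-1}$ with $p_{l'}$, and its norm is $\tilde J_{l'}$.

The device consists of $2m$ empty resonators, with detunings $\pm x_j$ and decay rates $\kappa_j$, and of a chain of $l'$ resonators whose last site holds the atoms. The empty resonators and the first site of the chain are coupled to the waveguide at a common point. The line shape is the spectral measure of the rest of the chain, with couplings $\tilde J_{l'+1},\tilde J_{l'+2},\dots$. Since $\alpha=(2m+1)\pi/\ln R(\Omega_l)$, we get
\begin{equation}
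\epsilon_{2m+l}\le\exp\Big\{-\frac{2\pi^2(2m+1)}{\ln R(2^{1-1/l}G)}\Big\}.
\label{design}
\end{equation}
For $G>B/2$ we have $\ln R(\Omega_l)=\ln R(2G)+O(1/l)$. Taking $n=2m+l$ with $l=\sqrt n+O(1)$ proves the left inequality in (\ref{main}).

\emph{Multi-mode quantum memory:}
At $t=\tau$ we invert the atomic detunings, $\Delta\to-\Delta$, and denote the new operators by $H'$ and $\mathcal A'$. The time reversal argument of Ref.~\cite{Moiseev2010} extends to both schemes above, with $l'=n$ for the plain chain.

Let $S$ act on $\mathcal C$ as the reflection $x\to-x$, and on the atoms as the sign $\sigma=(-1)^{l'}$. The reflection preserves $k$, anticommutes with $H_c$, and multiplies $p_{l'-1}$ by $-\sigma$. Hence $SH'S=-H$ and $S\mathcal A'S=\mathcal A^\dagger$. Since $(\Psi_\tau^\dagger\phi)(t)=k^\dagger e^{\mathcal A^\dagger(\tau-t)}\phi$, the output after the inversion is
\begin{equation}
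y(2\tau-t)=-(\Psi_\tau^\dagger S\Psi_\tau f)(t),\qquad t<\tau,
\end{equation}
up to the response to the part of $f$ arriving after $\tau$, which vanishes in norm as $\tau\to\infty$. In this limit the resonators are empty at the moment of inversion, so $S$ acts as $\sigma$. By Eq.~(\ref{balance}), $\Psi_\tau^\dagger\Psi_\tau$ tends strongly to the filter $1-|r_\alpha(\omega)|^2$. For every signal with spectrum in the band we thus have, in norm,
\begin{equation}
y(2\tau-t)\to-\sigma(1-\epsilon)f(t),\qquad Q_{ME}=(1-\epsilon)^2 .
\label{echo}
\end{equation}
The echo is an exact mirror image of the signal, for any number and shape of its temporal modes. Here $1-Q_{ME}\le2\epsilon$, while in any scheme the memory efficiency $Q_{ME}$ cannot exceed the storage efficiency. So (\ref{main}) also holds for the least error of the complete write--read cycle.

Next, let each resonator have an intrinsic loss rate $\gamma_2$. For a normalized signal, let $A$ be the overlap of the output with $f(2\tau-t)$. The subscript $0$ will mark the lossless device, and $\Theta=\int\|a_0\|^2dt$ is the time its photon spends in the resonators. The function $\phi(t)=S\psi_0(2\tau-t)$ solves the adjoint lossless equation with source $kf(2\tau-t)$. Integrating $d[\phi^\dagger(\psi-\psi_0)]/dt$ over time and using the Schwarz inequality, we find
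\begin{equation}
|A-A_0|\le\frac{\gamma_2}{2}\Big[\Theta\int\|a\|^2dt\Big]^{1/2}.
\end{equation}
The lost probability $\gamma_2\int\|a\|^2dt$ is at most $1-|A|^2\le2(1-|A|)$. The right side is therefore at most $(1-|A|)/2+\gamma_2\Theta/4$, and
\begin{equation}
1-|A|\le2(1-|A_0|)+\gamma_2\Theta/2 .
\label{loss}
\end{equation}
Thus weak resonator losses add an error of order at most $\gamma_2\Theta$.

As an example, take $G=0.6B$. One cavity with a Lorentzian line that meets both matching conditions \cite{Moiseev2010,Moiseev2013} has $|r|^2=\omega^4/(\omega^4+4G^4)$, which is $0.66$ at the band edge. Equation (\ref{chain}) gives $\epsilon\approx0.17$, $6\cdot10^{-4}$ and $7\cdot10^{-6}$ for $n=1$, $2$ and $3$. The scheme with $n=2$ has $\kappa\approx2.37B$ and $J_1\approx0.89B$, and its efficiency is $Q_{ME}\approx0.9988$ across the band. For large $n$, each resonator adds $4.2$ to $\ln(1/\epsilon)$ in the chain and $8.2$ in the scheme (\ref{design}).

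\emph{Limit of the efficiency:}
We now prove the right inequality in (\ref{main}). Losses and any rank of $V$ are allowed. We assume only $\|V\|_1\le G$, where $\|\cdot\|_1$ is the trace norm. The idea is that a small error forces the device to accept many modes within a certain time $T$. The resonators can hold $n$ of them, and the atoms can take at most $2GT/\pi$ more.

First, we bound the speed of the atoms. Let $\Psi$ map signals supported on an interval of length $T$ to the final state, and let $X$ be its atomic part. We claim that the singular values $s_j$ of $X$ obey
\begin{equation}
\sum\nolimits_j\arcsin s_j\le GT .
\label{speed}
\end{equation}
This is a trace norm version of the speed limits for subspaces \cite{Albeverio2020}, related to the metrics of Ref.~\cite{Qiu2005}.

To prove it, regard $\varrho=\Psi\Psi^\dagger$ as a function of the elapsed time. It has finite trace, starts from zero, and obeys $\dot\varrho=\mathcal A\varrho+\varrho\mathcal A^\dagger+kk^\dagger$. Let $\varrho_a=XX^\dagger$ be its atomic block and $W$ its resonator--atom block. From $0\le\varrho\le1$ we get $\varrho^2\le\varrho$, and hence $W^\dagger W\le\varrho_a-\varrho_a^2$. In the interaction picture with respect to $\Delta$ all coefficients are bounded and norm continuous, and $\dot\varrho_a=-i(V^\dagger W-W^\dagger V)$. For a real polynomial $F$ with $F(0)=0$ this yields
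\begin{align}
\frac{d}{dt}\mathrm{Tr}\,F(\varrho_a)&\le2\|V\|_1\|WF'(\varrho_a)\|\nonumber\\
&\le2G\max_{0\le\lambda\le1}|F'(\lambda)|\sqrt{\lambda(1-\lambda)} .
\end{align}
Take for $F'$ a partial sum of the nonnegative series
\begin{equation}
\sum_{j\ge0}\binom{2j}{j}\Big(\lambda-\frac12\Big)^{2j}=\frac{1}{2\sqrt{\lambda(1-\lambda)}} .
\end{equation}
Then $\mathrm{Tr}\,F(\varrho_a)\le GT$ at the final time. These polynomials increase to $\arcsin\sqrt\lambda$, and monotone convergence gives (\ref{speed}).

Second, we construct the test signals. Suppose that $\epsilon\le e^{-2\pi\alpha}$. The column $q=r/r_\alpha$ is bounded and analytic in the upper half-plane and has norm at most $1$ on the real axis. So it is a causal contraction. Put $\Omega=2G$ and
\begin{gather}
T=\alpha h(\Omega)=\frac{2\alpha B}{\Omega^2-B^2},\nonumber\\
\nu=\frac{\alpha}{\pi}\ln R(\Omega),\qquad D=\nu+\frac{\Omega T}{\pi}.
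\label{D}
\end{gather}
All three quantities are proportional to $\alpha$. By decreasing $\alpha$ we make $D$ an integer while changing $\nu$ by less than $1$. We may assume $D\ge1$, since otherwise $\nu<1$. Define
\begin{equation}
u(\omega)=\begin{cases}(-1)^De^{i\omega T},&|\omega|\le\Omega,\\ r_\alpha(\omega),&|\omega|\ge\Omega.\end{cases}
\end{equation}
Because $r_\alpha(\pm\Omega)=e^{\mp i\pi\nu}$, the function $u$ is continuous. It is unimodular, tends to $1$ at infinity, and its phase increases by $2\pi D$ along the real axis.

Let $P_\pm$ project onto the Hardy spaces $H^2_\pm$, that is, onto the spectra of signals supported at $\pm t>0$. We use the index theorem for Toeplitz operators \cite{Bottcher2006}: for a continuous nonvanishing $u$ with equal limits at $\pm\infty$, the operator $P_-u$ on $H^2_-$ is Fredholm, with index equal to the winding number of $u$. Its kernel therefore contains a $D$-dimensional space $\mathcal K$ of signals that vanish at $t>0$ and satisfy $u\hat f\in H^2_+$.

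Let $\Pi$ restrict a signal to $[-T,0]$, and let $Yf$ be the total output emitted before $t=0$. For $f\in\mathcal K$, the tail $(1-\Pi)f$ delayed by $T$ has the spectrum $P_-v_1u\hat f$, with $v_1=e^{i\omega T}/u$. By causality of $q$, the spectrum of $Yf$ is $P_-qP_-v_2u\hat f$, with $v_2=r_\alpha/u$. Multiplication by $u$ maps $\mathcal K$ isometrically into $H^2_+$. Thus the trace norms of $1-\Pi$ and $Y$ on $\mathcal K$ are at most those of the Hankel operators $P_-v_1P_+$ and $P_-v_2P_+$, respectively.

We estimate these by writing them as integrals of rank one operators, a standard method \cite{Peller2003}. The function $h$ decreases strictly to zero along each upward vertical line. On the real axis it exceeds $h(\Omega)$ exactly for $|\omega|<\Omega$. So the set $h(z)=h(\Omega)$, $\mathrm{Im}\,z>0$, is a smooth arc $\Gamma$ from $-\Omega$ to $\Omega$. By Eq.~(\ref{modulus}), the function
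\begin{equation}
E(z)=(-1)^Dr_\alpha(z)e^{-izT}
\end{equation}
satisfies $|E|\le1$ under the arc and $|E|\ge1$ outside it. The pair $(v_1,v_2)$ continues analytically as $((-1)^D,E)$ under the arc, and as $((-1)^D/E,1)$ outside it. All these continuations are bounded by $1$, and both jumps $[v_i]$ across $\Gamma$ have modulus $|E-1|$.

For rational functions $\phi_\pm\in H^2_\pm$, which are dense, the Cauchy theorem gives
\begin{equation}
\int_{-\infty}^{\infty}\overline{\phi_-}\,v_i\,\phi_+\,d\omega
=\int_\Gamma[v_i]\,\overline{\phi_-(\bar z)}\,\phi_+(z)\,dz .
\end{equation}
Evaluation at $z$ on $H^2_+$, or at $\bar z$ on $H^2_-$, is a functional of norm $(4\pi\,\mathrm{Im}\,z)^{-1/2}$. Hence
\begin{equation}
\|P_-v_iP_+\|_1\le I=\frac1{4\pi}\int_\Gamma\frac{|E-1|}{\mathrm{Im}\,z}\,|dz| .
\label{hankel}
\end{equation}

With $\zeta=z/\Omega$, $b=B/\Omega$ and $\Lambda=\Omega T$, we have $E=(-1)^De^{i\Lambda\chi(\zeta)}$, where
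\begin{equation}
\chi(\zeta)=\frac{1-b^2}{2b}\ln\frac{\zeta-b}{\zeta+b}-\zeta .
\end{equation}
The function $\chi$ does not depend on $\alpha$ and is real on $\Gamma$. At the ends of the arc, $E=1$, $\chi'=0$ and $\chi''\ne0$. So the arc meets the real axis at right angles. At arc length $s$ from an end we have $\mathrm{Im}\,\zeta=s+O(s^2)$ and $|E-1|\le\min(2,C\Lambda s^2)$ with a constant $C$. Each end contributes at most $\ln(1+\Lambda)+O(1)$ to the integral in (\ref{hankel}), and the rest of the arc contributes $O(1)$. Since $\ln R(\Omega)\ge2b$ gives $\Lambda\le\pi\nu/(1-b^2)$, we obtain
\begin{equation}
I\le\frac1{2\pi}\ln(1+\nu)+O(1).
\label{I}
\end{equation}
The function $\chi$ and the scaled arc depend smoothly on $b$, including at $b=0$. The remainder is therefore uniform for $b\le b_0<1$. Such logarithmic terms are familiar from the counting of time and band limited modes \cite{Landau1980}.

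Third, we count the modes. Let $\mathcal K_0\subset\mathcal K$ consist of those $f$ for which the signal $\Pi f$ leaves $a(0)=0$. This imposes $n$ linear conditions, so $\dim\mathcal K_0\ge D-n$. On $\mathcal K_0$, Eq.~(\ref{balance}) gives
\begin{equation}
\|X\Pi f\|^2+\|Zf\|^2=\|f\|^2,\qquad
Z=\begin{pmatrix}1-\Pi\\ Y\Pi\end{pmatrix}.
\end{equation}
Writing $Y\Pi=Y-Y(1-\Pi)$ and using $\|Y\|\le1$, we find $\|Z\|_1\le3I$. If $z_j$ are the singular values of $Z$, then those of $X\Pi$ on $\mathcal K_0$ are $(1-z_j^2)^{1/2}$. Their arcsines are $\arccos z_j\ge\frac\pi2(1-z_j)$. Restriction to a subspace cannot increase singular values, so (\ref{speed}) gives
\begin{equation}
\frac\pi2\,(D-n-3I)\le GT .
\end{equation}
As $\Omega=2G$, the terms with $T$ cancel by Eq.~(\ref{D}). With (\ref{I}) we arrive at
\begin{equation}
n\ge\nu-\frac3{2\pi}\ln(1+\nu)-O(1).
\label{count}
\end{equation}
This bounds $\alpha$, so $\epsilon>0$. Starting from $\alpha=\ln(1/\epsilon)/2\pi$ and solving (\ref{count}) for $\nu$, we obtain the right inequality in (\ref{main}).

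The exponent $2\pi^2/\ln R(2G)$ vanishes as $G$ decreases to $B/2$. Since $\epsilon_n$ cannot grow with $G$, the error decreases exponentially in $n$ if and only if $G>B/2$.

\emph{Atoms in several resonators:}
Suppose now that the atoms are shared among the resonators, as in Ref.~\cite{Moiseev2025}. The constraint becomes $\mathrm{Tr}\,V^\dagger V\le G^2$, so $\|V\|_1\le\sqrt n\,G$. By the uniformity of (\ref{I}), we may apply (\ref{count}) with $\sqrt n\,G$ in place of $G$.

For a construction, choose an integer $p>B^2/G^2$, fix $\alpha$ by $x_m=\sqrt p\,G$, and cut $[-x_m,x_m]$ into $p$ equal intervals. Span $\mathcal C$ by the indicator functions of these intervals and of the $2m$ outer points. Each interval of nonzero $\mu$-mass gives one resonator with its own atoms. Its collective coupling is the standard deviation of $x$ on that interval, which is at most $x_m/p$. Thus $\mathrm{Tr}\,V^\dagger V\le x_m^2/p=G^2$, and $\ln(1/\epsilon)=2\pi^2(2m+1)/\ln R(\sqrt p\,G)$.

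Take $n=2m+p$ with $p=n/3+O(1)$. Together with the bound above, this shows that for any fixed $G>0$ the least error satisfies
\begin{equation}
\frac{1}{3\sqrt3}-o(1)\le\frac{B\ln(1/\epsilon)}{2\pi^2Gn^{3/2}}\le1+o(1).
\label{shared}
\end{equation}
In this scheme the resonator detunings must be inverted along with the atomic ones. The echo formula (\ref{echo}) then follows with $S=1$ on $\mathcal C$ and $\sigma=-1$.

\emph{Conclusion:}
We have replaced the single-frequency matching condition of the cavity photon echo QM by an asymptotically optimal law for a whole band. With the atoms in one cavity, an error $\epsilon\to0$ requires $[1+o(1)]\ln R(2G)\ln(1/\epsilon)/2\pi^2$ resonators, and this number suffices. Sharing the same atoms among the resonators reduces it to the order of $[\ln(1/\epsilon)]^{2/3}$.

The limits apply to all linear passive networks that are stationary during the writing stage, with or without losses. The schemes that reach them assume an exactly tailored line, negligible atomic decoherence and lossless resonators, with the effect of resonator losses bounded by Eq.~(\ref{loss}). The exact optimum at finite $n$ and the constant in (\ref{shared}) remain open. For small $n$, Eq.~(\ref{chain}) shows that two or three resonators already give a flat and nearly perfect response over a band wider than $3G$.

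\end{document}
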